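# A Tool to Recover Any Number of Delay Times from a Chaotic Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delay of a scalar time-delay system is commonly found by searching for a lag at which the projected trajectory collapses onto a surface. We give conditions under which this search provably has no spurious solutions, for an arbitrary and unknown number of delays. For equations of Mackey–Glass type, the delayed copies of a chaotic signal satisfy no polynomial relation. The number of delays, their values and the nonlinearities are therefore unique among all rational models, at any attractor dimension. They are also unique among all analytic models with fewer lags than the attractor dimension. If the attractor contains a periodic orbit with enough unstable directions, the projection for every wrong set of lags contains a solid region. This last statement also holds for generic smooth equations of general form.

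P.A.C.S.: 05.45.Tp, 02.30.Ks

Delay coordinates reconstruct the state of a chaotic system from one measured variable [1], but they do not reveal its equation. Once a set of lags embeds the attractor, the derivative of the signal is a continuous function of the delayed values, whether or not these lags have physical meaning. Bünner, Popp, Meyer, Kittel and Parisi [2] noticed that a system $\dot y=h(y(t),y(t-\tau_0))$ needs no embedding. The points $(y(t-\tau),y(t),\dot y(t))$ lie on a surface for $\tau=\tau_0$, so a scan over $\tau$ yields $\tau_0$ and $h$. Later work treats hidden variables [3], nonparametric regression [4], two delays [5], and sparse and neural regression [6].

These methods use the fact that the true delays pass the test. To identify the system one also needs wrong delays to fail it, and in [2–6] the evidence for this comes from examples. Existing theorems concern other settings: the delay parameters of a given model [7], equations driven by nondegenerate noise with lags from a known list [8], and fully observed ordinary differential equations, where chaos can make an analytic vector field unique [9]. We know of no theorem that excludes wrong models for a deterministic signal with several unknown delays and unknown nonlinearities. Three such theorems are proved below.

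The systems under study are

$$\dot y(t)=h\big(y(t),y(t-\tau_1),\dots,y(t-\tau_m)\big),\qquad 0<\tau_1<\dots<\tau_m. \tag{1}$$

Put $T=\{0,\tau_1,\dots,\tau_m\}$. A *lag set* is a finite nonempty set $\Sigma\subset[0,\infty)$, and $y_\Sigma(t)=(y(t-s))_{s\in\Sigma}$. We call (1) of *Mackey–Glass type* if it reads

$$\dot y(t)=-\gamma y(t)+\sum_{i=1}^m f_i\big(y(t-\tau_i)\big),\qquad f_i=P_i/Q, \tag{2}$$

with real $\gamma\ne0$ and real polynomials such that

- $Q$ has degree $q\ge5$ and only simple roots;
- $\deg P_i\le q$, and no $f_i$ is constant;
- $P_1$ and $Q$ have no common root.

This covers the feedback $f_i(y)=\beta_i y/(1+y^n)$ of [10] for all integers $n\ge5$, all nonzero weights and all delays. The choice $Q=1+(y/M)^{2k}$ with large $M$ shows that the class approximates any smooth $f_1,\dots,f_m$ on a bounded interval.

Let $\mathcal A$ be a nonempty shift-invariant set of real solutions on $\mathbb R$, compact for locally uniform convergence. Its values are to lie in an open interval $I$, which for (2) contains no root of $Q$. The main example is the $\omega$-limit set of a bounded time series. Every continuous relation obeyed by the series is obeyed by that set.

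We call $\mathcal A$ *chaotic* if every $y\in\mathcal A$ is a limit of solutions $y_n\in\mathcal A$ with

$$\sup_{t\ge0}|y_n(t)-y(t)|\not\to0. \tag{3}$$

Every set of positive topological entropy contains a chaotic set. Indeed, the support of an ergodic measure of positive entropy for the unit shift has sensitive dependence [11], and one takes the union of its time shifts. Let $D$ be the infimum of the upper box dimensions of the nonempty open subsets of $\mathcal A$, in the supremum norm on $[-\tau_m,0]$.

**Theorem 1.** *Let $\mathcal A$ be a chaotic set of (2) and $\Sigma$ any lag set. No nonzero polynomial in $y_\Sigma$ vanishes on $\mathcal A$. If $k_0(y_\Sigma)\,\dot y=k_1(y_\Sigma)$ on $\mathcal A$, with polynomials that are not both zero, then $\Sigma\supset T$ and $k_1/k_0=h$.*

**Theorem 2.** *Let $\mathcal A$ be a chaotic set of (2), and let $|\Sigma|<D$. If $\dot y=k(y_\Sigma)$ on $\mathcal A$, with $k$ real analytic on $I^\Sigma$, then $\Sigma\supset T$ and $k=h$.*

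**Theorem 3.** *Let $\mathcal A$ contain a nonconstant periodic orbit with $\nu\ge1$ Floquet multipliers outside the unit circle, together with its unstable manifold. Let $\Sigma\not\supset T$. The projection*

$$\{(y_\Sigma(0),\dot y(0)):y\in\mathcal A\}\subset\mathbb R^{|\Sigma|+1}$$

*has nonempty interior, and so lies on the graph of no function of $y_\Sigma$, in both of the following cases.*

*(a) The equation is of type (2), and $|\Sigma|\le\nu$.*

*(b) The orbit is hyperbolic, $|\Sigma\cup T|\le\nu+1$, the interval $I$ is bounded, and $h$ belongs to a certain residual subset of $C^2(\bar I^{\,m+1})$ that depends only on $I$ and $T$.*

An attracting set contains the unstable manifolds of its periodic orbits. For $m=1$, Theorem 3 is the converse of the observation in [2]: with two unstable directions, the three-dimensional projection contains a solid region for *every* wrong $\tau>0$. Theorems 1, 2 and 3(a) have no exceptional parameters or lags, and they allow commensurate delays.

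Some hypothesis like chaos is necessary, since a solution of period $P$ cannot distinguish $\tau_i$ from $\tau_i+P$. It can be met for every $m$. The Mackey–Glass equation with exponent $9.65$ has a transverse homoclinic orbit [12]. Such an orbit persists in nearby equations of type (2), including those with weak additional terms at shorter delays.

Theorem 1 turns the recovery into linear algebra. Let $y\in\mathcal A$ be a solution whose orbit closure contains a chaotic set, and fix $N\ge q$. For a trial set $\Sigma$, take the monomials $\mu$ of degree at most $N$ in each variable. Form the Gram matrix of the functions $\mu(y_\Sigma)$ and $\dot y\,\mu(y_\Sigma)$ over a time window of any positive length. *This matrix is singular exactly when $\Sigma\supset T$, and every null vector then gives $h$.*

To see this, note that $y$ is analytic, as recalled below. A relation on the window therefore holds on the orbit closure, where Theorem 1 applies. Conversely, if $\Sigma\supset T$, then $k_0=\prod_iQ(y(t-\tau_i))$ and $k_1=k_0h$ give a null vector. Any number of superfluous lags may be included, and no sparsity assumption is needed.

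The idea behind the proofs is to leave the real axis. A second model would confine the motion to a finite-dimensional complex family of solutions. Sensitive dependence forces some member of that family to reach a pole of the feedback. One delay later, this member has a logarithmic branch point that all its earlier values lack, so it cannot be expressed through them. Singularity analysis and value distribution theory have been applied to functional differential equations before, to study integrability and analytic continuation [13].

We use the following two classical results.

*Five-value theorem* (Nevanlinna, Ahlfors; see [14]). Given five distinct complex numbers, the meromorphic functions on the unit disc that take none of them with multiplicity one form a normal family.

*Kolchin–Ostrowski theorem* [15]. Let $K$ be a differential field with constants $\mathbb C$. Let $\Psi_1,\dots,\Psi_r$ lie in an extension with the same constants, with all $\Psi_j'\in K$. If they are algebraically dependent over $K$, then a nontrivial $\mathbb C$-linear combination of them lies in $K$.

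We also recall that bounded solutions are analytic [16]. Let $y$ solve (1) on a left half-line with values in a compact set $C\subset\mathbb C$, and let $h$ be holomorphic near $C^{m+1}$. The numbers $y(t-\sum n_i\tau_i)$, $n_i\in\mathbb N$, solve a holomorphic ordinary differential equation in $\ell^\infty$. Picard iteration extends $y$ to a strip of uniform width, with uniform bounds and with holomorphic dependence on parameters. In particular, for analytic $h$, convergence in $\mathcal A$ implies locally uniform convergence in a strip.

Until the proof of Theorem 3(b), the equation is (2). Let $R=\{|\mathrm{Re}\,t|<\ell,\ |\mathrm{Im}\,t|<\eta\}$, where $\ell$ exceeds all delays and lags in use, and let $B$ be the unit ball of $\mathbb C^d$. A *sensitive family* is a holomorphic function $x(t,\xi)$ on $R\times B$ with three properties.

1. It avoids the roots of $Q$, and it solves (2) wherever all arguments lie in $R$.
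2. For each $\xi$, the $d$ functions $\partial x(\cdot,\xi)/\partial\xi_j$ are linearly independent.
3. For some sequence $\xi_n\to0$, the members $x(\cdot,\xi_n)$ and $x(\cdot,0)$ are restrictions of solutions $y_n,y\in\mathcal A$ that satisfy (3).

**Lemma 1.** *Let $F\not\equiv0$ be real analytic on $I^S$, and let $F(y_S)=0$ on a chaotic set $\mathcal A$. Then there is a sensitive family with $d\ge D$ whose members all satisfy $F(x_S)=0$.*

*Proof.* Among the nonzero analytic relations on $\mathcal A$ with lags in $S$, take one with the fewest lags. Suppose all its derivatives with respect to the oldest variable vanished on $\mathcal A$. Freezing that variable at a suitable constant would then give a nonzero relation with fewer lags. Hence, after differentiating and shifting time, we have a relation

$$G\big(y(t),y(t+\delta_1),\dots,y(t+\delta_r)\big)=0\ \text{ on }\mathcal A,\qquad 0<\delta_1<\dots<\delta_r,$$

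and a solution $y\in\mathcal A$ along which the partial derivatives $c_j(t)=\partial_jG$ satisfy $c_0\not\equiv0$. Choose $\eta$ so small that $F$, $G$ and the $f_i$ are holomorphic at the values that occur. Adjust $\ell$ and $\eta$ so that $c_0$ has no zero on $\partial R$.

Let $H^j(R)$ be the Hilbert space of holomorphic functions whose derivatives up to order $j$ are square integrable on $R$. The space $H^2(R)$ is an algebra contained in $C(\bar R)$, and it embeds compactly in $H^1(R)$. Let $R^+$ and $R^-$ be the right and left halves of $R$. For $x\in H^2(R)$ near $y$, let $\mathcal N(x)$ consist of the residual of (2) on $R^+$ and the value of $G$ on $R^-$. This is a holomorphic map into $H^1(R^+)\times H^2(R^-)$. We claim that its derivative $\mathcal L$ at $y$ satisfies

$$\|v\|_{H^2(R)}\le C\big(\|\mathcal Lv\|+\|v\|_{H^1(R)}\big). \tag{4}$$

The first component of $\mathcal Lv$ is $\dot v$ plus undifferentiated terms, so the right side of (4) bounds $\|v\|_{H^2(R^+)}$. The second component is $c_0v(t)+\sum_{j\ge1}c_jv(t+\delta_j)$. Division by $c_0$ carries the bound to the left in finitely many steps of length $\delta_1$, or at once if $r=0$. At each step we omit small discs around the finitely many zeros of $c_0$. These discs lie compactly inside $R$, so Cauchy's estimates bound their contribution by $\|v\|_{L^2(R)}$. This proves (4).

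By (4), $\mathcal L$ has finite-dimensional kernel and closed range. We now make a Lyapunov–Schmidt reduction. If $\Pi$ is the orthogonal projection onto the range, the set $\{\Pi\mathcal N=0\}$ is a finite-dimensional complex manifold near $y$. Its elements that satisfy (2) and $F=0$, wherever these are defined in $R$, form an analytic subset $Z$. This subset contains a neighborhood $\mathcal A_0$ of $y$ in $\mathcal A$.

In the finite chain $Z\supset\mathrm{Sing}\,Z\supset\mathrm{Sing}\,\mathrm{Sing}\,Z\supset\cdots$, take the last member that contains $\mathcal A_0$. Some $y^\circ\in\mathcal A_0$ is a regular point of it. A chart centered at $y^\circ$ has properties 1 and 2. It covers a neighborhood of $y^\circ$ in $\mathcal A$, so it has property 3.

Let $d$ be the dimension of this chart. Evaluations at real times separate its tangent vectors, so $d$ of them are local coordinates. They are real on $\mathcal A$. A neighborhood of $y^\circ$ in $\mathcal A$ is thus a Lipschitz image of a bounded subset of $\mathbb R^d$, and $D\le d$. ∎

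Next we produce the branch point. Let $\mathcal M$ be the field of meromorphic germs at $z=0$, and let $L=\log z$. We regard both inside the field of germs of meromorphic functions on small upper half-discs. The logarithm has infinitely many branches, so it is transcendental over $\mathcal M$. Termwise integration shows that $\mathcal M[L]$ is closed under taking primitives. Points of a horizontal line are ordered by their real parts.

**Lemma 2.** *Every sensitive family has a member $x=x(\cdot,\xi^*)$ with the following property. Let $\mathcal V$ be the span of the functions $\partial x/\partial\xi_j$ at $\xi^*$. There are points $t_1$ and $t_2=t_1+\tau_1$, to the right of $R$ on a horizontal line through $R$, such that $x$ and all $v\in\mathcal V$ continue holomorphically along the upper side of the line to slightly beyond $t_2$. For points $p$ of the line with $\mathrm{Re}\,p>-\ell$:*

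*(i) $x(p+z)\in\mathcal M$ if $p<t_1$;*

*(ii) $x(t_1+z)\in c\,e^{-\gamma z}L+\mathcal M$ and $v(t_1+z)\in c_ve^{-\gamma z}L+\mathcal M$, with constants $c\ne0$ and $c_v$;*

*(iii) $x(p+z)$ and $v(p+z)$ lie in $\mathcal M[L]$ if $p<t_2$.*

*Proof.* Write the equation and its linearization as

$$(e^{\gamma t}x)'=e^{\gamma t}\sum_if_i\big(x(t-\tau_i)\big),\qquad (e^{\gamma t}v)'=e^{\gamma t}\sum_if_i'\big(x(t-\tau_i)\big)\,v(t-\tau_i). \tag{5}$$

Let $R_b$ be $R$ with its right edge moved to $b\ge\ell$. Call a function of $(t,\xi)$ *admissible* if it is locally a quotient of holomorphic functions whose denominator $\Delta$ satisfies $\Delta(\cdot,\xi)\not\equiv0$ for every $\xi$. If the family extends admissibly to $R_b\times B$, then $f_i(x)$ and $\partial x/\partial\xi_j$ are admissible too.

Call $t^*$ an *active point* of a member if $x(t^*)=a$ is a root of $Q$ and

$$\rho=\operatorname{Res}_{t=t^*}\frac{e^{\gamma t}}{x(t)-a}\ne0.$$

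A simple zero of $x-a$ is active. The $f_i$ are bounded at infinity and have only simple poles. So the right side of the first equation in (5) acquires residues only from active points, and $t^*$ contributes

$$e^{\gamma\tau_i}\rho\,P_i(a)/Q'(a)\quad\text{at }t^*+\tau_i. \tag{6}$$

Suppose the family is admissible on $R_b\times B$ and no member has an active point there. By (6), integrating (5) extends each member meromorphically to $R_{b+\tau_1}$. The extension is admissible. Indeed, near $(t_0,\xi_0)$ let $\Delta$ be a denominator of the integrand, and take a small circle about $t_0$ that avoids the zeros of $\Delta(\cdot,\xi_0)$. Integration along paths that avoid singularities shows that $x$ is jointly holomorphic near this circle for $\xi$ near $\xi_0$. Integration lowers the order of a pole, so $\Delta x$ is holomorphic in $t$ inside the circle. By Cauchy's formula it is jointly holomorphic there.

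*An active point must occur.* Otherwise the family extends to $R_\infty\times B$. Restrict it to a disc $\xi=\zeta e$, with $|e|=1$ and $|\zeta|<1$. This gives a meromorphic function of $(t,\zeta)$. Let $a$ be a root of $Q$. By property 1, no component of the zero divisor of $x-a$ has the form $\zeta=\mathrm{const}$. The multiplicity of a component therefore equals the order of vanishing in $t$ at its generic points. This order is at least two, since no point is active.

The indeterminacy points and the components of the divisors are countable in number. Hence, for all but countably many real $t\ge0$, the function $\zeta\mapsto x(t,\zeta e)$ is meromorphic and takes no root of $Q$ simply. Since $q\ge5$, the five-value theorem makes these functions equicontinuous at $\zeta=0$ in the spherical metric, uniformly in $t$ and $e$. By the identity theorem, the extended members at $\xi_n$ and $0$ equal $y_n$ and $y$. These are continuous and uniformly bounded, so $y_n\to y$ uniformly on $[0,\infty)$. This contradicts (3).

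After finitely many extensions we therefore reach a rectangle on which the family is admissible and some member $x=x(\cdot,\xi^*)$ has an active point. Take the leftmost active point $t^*$ of this member on that horizontal line, and put $t_1=t^*+\tau_1$.

Both $x$ and $v\in\mathcal V$ are meromorphic at all $p\le t^*$. Both right sides in (5) are thus meromorphic at all $p\le t_1$. By (6), the first has no residue at $p<t_1$. At $t_1$ only the term $i=1$ contributes, and its residue is nonzero because $P_1(a)\ne0$. This proves (i) and (ii).

At $p<t_2$, the functions $f_i(x(t-\tau_i))$ and $f_i'(x(t-\tau_i))$ are meromorphic by (i). Stepwise integration of (5) gives (iii).

Finally, $x(t_1+z)\to\infty$ as $z\to0$ in the upper half-plane. A thin enough strip above the line therefore contains no pole of $x$ and no zero of $Q(x)$, up to slightly beyond $t_1$. In this strip, (5) continues $x$ and $v$ holomorphically for one more interval $\tau_1$. ∎

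*Proof of Theorem 1.* Suppose a nonzero polynomial vanishes on $\mathcal A$. Lemmas 1 and 2 give a solution $x$ that satisfies it and has properties (i) and (ii). Among the nonzero polynomial relations of $x$ with lags in $\Sigma$, take one with the fewest lags. Continue it along the line until its newest argument is $t_1+z$. All older values then lie in $\mathcal M$, while $x(t_1+z)$ is transcendental over $\mathcal M$. So the coefficient of each power of the newest variable vanishes on $x$. One of these coefficients is a nonzero polynomial with fewer lags, a contradiction.

For the second assertion, apply the first to $(k_0h-k_1)\prod_iQ(y(t-\tau_i))$, with lag set $\Sigma\cup T$. It gives $k_0h=k_1$ identically, so $k_0\ne0$. Since $h$ depends on every variable indexed by $T$, we have $\Sigma\supset T$. ∎

An analytic competitor need not be defined near the branch point. A rank condition on the linearized solutions can be continued there regardless. To exploit it we go one delay further, to $t_2$. Let $V=(v_1,\dots,v_d)^{\mathsf T}$ be a basis of the space $\mathcal V$ of Lemma 2.

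**Lemma 3.** *If $|\Sigma|\le d$, the vectors $V(t-s)$, $s\in\Sigma$, are linearly independent for some $t$ with all arguments in $R$. If $|\Sigma|\le d-1$ and $\Sigma\not\supset T$, this remains true when $\dot V(t)$ is added to them.*

*Proof.* Put $Y=x(t_1+z)$ and $K=\mathcal M(L)=\mathcal M(Y)$. By (5), $Y'=-\gamma Y+U$, where $U\in\mathcal M$ has a pole. Define

$$\Psi_0=e^{\gamma z}x(t_2+z),\qquad \Psi_v=e^{\gamma z}v(t_2+z).$$

With $w=v(t_1+z)$, equation (5) and Lemma 2 give

$$\Psi_0'\in e^{\gamma z}f_1(Y)+\mathcal M[Y],\qquad \Psi_v'\in e^{\gamma z}f_1'(Y)\,w+\mathcal M[Y].$$

We first show that, for $\lambda\in\mathbb C$ and $v\in\mathcal V$,

$$\lambda\Psi_0+\Psi_v\in K\quad\Longrightarrow\quad v=(\lambda/\gamma)\,\dot x. \tag{7}$$

Put $\omega=e^{\gamma z}w/Y'$. The element $\lambda\Psi_0+\Psi_v-\omega f_1(Y)$ of $K$ has its derivative in

$$(\lambda e^{\gamma z}-\omega')f_1(Y)+\mathcal M[Y]. \tag{8}$$

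View the elements of $K$ as rational functions of $Y$ over $\mathcal M$, and let $a$ be a root of $Q$. At $Y=a$ we have $Y'=U-\gamma a\ne0$. Differentiation therefore preserves regularity at $Y=a$ and raises the order of a pole there by exactly one. In particular, no derivative has a simple pole at $Y=a$.

Now $\omega$ is regular at $Y=a$, and $f_1$ has a simple pole there. So (8) forces $\omega'-\lambda e^{\gamma z}$ to vanish at $Y=a$. But

$$(Y')^2(\omega'-\lambda e^{\gamma z})=(e^{\gamma z}w)'Y'-e^{\gamma z}wY''-\lambda e^{\gamma z}(Y')^2$$

is a polynomial in $Y$ of degree at most two. It has $q\ge5$ roots, so it is zero. Integration gives $w=(\lambda/\gamma+Ce^{-\gamma z})Y'$ with a constant $C$. Comparing the coefficients of $L$ yields $c_v=-c(\lambda+\gamma Ce^{-\gamma z})$. Hence $C=0$, and (7) follows.

The Kolchin–Ostrowski theorem and (7) have three consequences.

- The elements $\Psi_{v_1},\dots,\Psi_{v_d}$ are algebraically independent over $K$.
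- If $\dot x\notin\mathcal V$, they are algebraically independent over $K(\Psi_0)$.
- If $\dot x\in\mathcal V$, choose $v_1=\dot x$. Then $\Psi_{v_1}\in K(\Psi_0)$ by (2), and $\Psi_{v_2},\dots,\Psi_{v_d}$ are algebraically independent over $K(\Psi_0)$.

The linearized equation is $\dot V(t)=\sum_{s\in T}a_sV(t-s)$, with $a_0=-\gamma$ and $a_{\tau_i}=f_i'(x(t-\tau_i))$. For the second assertion we may replace $\dot V$ by

$$X=\sum_{s\in T\setminus\Sigma}a_sV(t-s),$$

to which we assign the lag $\min(T\setminus\Sigma)$. In either assertion we now have at most $d$ columns with distinct lags.

Suppose they are dependent for all $t$. Order them from oldest to newest, and take the first one that depends on its predecessors over the meromorphic functions. This dependence is the vanishing of minors, so it continues along the line. Continue until the lag of this column corresponds to the time $t_2+z$. By (iii), its predecessors lie in $K^d$. There are fewer than $d$ of them, so some nonzero $\kappa\in K^d$ annihilates them. Every such $\kappa$ annihilates the dependent column as well.

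If that column is $V(t_2+z)$, then $\sum_j\kappa_j\Psi_{v_j}=0$, contrary to the first consequence.

If it is $X$, then the coefficient of $V(t_2+z)$ in $X$ is a nonzero element of $K(\Psi_0)$, and the remaining terms lie in $K^d$. Hence $\sum_j\kappa_j\Psi_{v_j}\in K(\Psi_0)$. By the other two consequences, $v_1=\dot x$ and every such $\kappa$ is proportional to $(1,0,\dots,0)$. Since $d\ge2$, there must be a predecessor, and its first entry $\dot x(t-s)$ vanishes identically. This contradicts (ii). ∎

*Proof of Theorem 2.* If the conclusion fails, $F=k-h$ is a nonzero analytic function on $I^{\Sigma\cup T}$ that vanishes on $\mathcal A$. Lemma 1 gives a sensitive family with $d>|\Sigma|$ on which $\dot x=k(x_\Sigma)$. Differentiating in $\xi$ shows that $\dot V$ lies in the span of the $V(t-s)$, $s\in\Sigma$. By Lemma 3, $\Sigma\supset T$. The same lemma shows that $\xi\mapsto x_\Sigma(t,\xi)$ is a submersion at $\xi^*$ for some $t$. Thus the holomorphic extension of $F$ vanishes on an open set, and $F\equiv0$, a contradiction. ∎

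*Proof of Theorem 3(a).* Let $y_*$ be the periodic solution and $P>\tau_m$ a period. The time-$P$ map is holomorphic near $y_*$ on the space of complex histories. Its local strong unstable manifold is a holomorphic graph over the $\nu$-dimensional unstable eigenspace, and it is real for real parameters. It provides solutions $y_\xi$ that approach $y_*$ exponentially as $t\to-\infty$.

On a small ball, $x(t,\xi,\theta)=y_\xi(t+\theta)$ is a sensitive family with $d=\nu+1$. Its parameter derivatives at the origin are $\dot y_*$ and the unstable Floquet solutions, which gives property 2. The shifts $y_{\xi_0}(t-nP)$, for a fixed small real $\xi_0\ne0$, give property 3.

By Lemma 3, a maximal minor of the Jacobian of $(\xi,\theta)\mapsto(x_\Sigma(t),\dot x(t))$ is a nonzero holomorphic function of $(t,\xi,\theta)$. It is therefore nonzero at some real point. There the real map is a submersion, and its image contains an open set. ∎

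For a general $h$ there are no poles to use. A real perturbation that is nowhere analytic takes their place.

*Proof of Theorem 3(b).* A hyperbolic periodic orbit continues uniquely under small changes of $h$, and compact parts of its unstable manifold vary continuously in the $C^1$ sense [17]. Countably many such local continuations cover all pairs of a function $h$ and a hyperbolic orbit. Fix one, defined on an open set $\mathcal U$ of functions. Also fix a compact set $\mathcal K$ of tuples $s_0>\dots>s_\nu\ge0$.

For a solution $x$ on the unstable manifold, considered while it stays in $I$, let $V$ consist of $\nu+1$ linearized solutions that span the tangent space. We may take these to be $\dot x$ and $\nu$ solutions that decay as $t\to-\infty$.

Let $O_r$ be the set of $h\in\mathcal U$ that have one such $x$ with the following property: for every tuple in $\mathcal K$, the vectors $V(t-s_0),\dots,V(t-s_{r-1})$ are independent at some time. By compactness of $\mathcal K$, this property survives small changes of $h$ and $x$. So $O_r$ is open, and $O_1=\mathcal U$. We show that if $O_r$ is dense in $\mathcal U$ and $r\le\nu$, then $O_{r+1}$ is dense.

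Take a polynomial $h\in O_r$ and a corresponding $x$. Then $x$ and $V$ are analytic. For $v$ in the span of the entries of $V$,

$$\dot x(t)\,v(t-\tau_1)\equiv\dot x(t-\tau_1)\,v(t)\quad\Longrightarrow\quad v\in\mathbb R\dot x. \tag{9}$$

To see this, subtract a multiple of $\dot x$ so that $v$ decays. The quotient $v/\dot x$ has period $\tau_1$. If it were not zero, $\dot x$ would tend to zero uniformly on the backward translates of some interval. This is impossible, because $x$ approaches a nonconstant analytic periodic solution.

Let $\Gamma(t)=(x(t),x(t-\tau_1))$, and let $\Gamma_*$ be the corresponding closed curve of the periodic orbit. By (9), the map from the unstable manifold to $\Gamma(t)$ has rank two for some $t$. After a small change of $x$, therefore, $\Gamma$ does not stay on $\Gamma_*$.

Let $t_0$ be the first time at which the distance from $\Gamma$ to $\Gamma_*$ reaches a given small level. There are uncountably many levels, so we can arrange $\dot x(t_0)\ne0$. Before $t_0$, a small neighborhood of $\Gamma(t_0)$ is visited only by a short arc ending at $\Gamma(t_0)$. Near $t_0$ the curve is an analytic graph $u_1=\chi(u_0)$. Add to $h(u_0,\dots,u_m)$ the term

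$$\varphi(u_0)\,\big(u_1-\chi(u_0)\big),$$

cut off outside that neighborhood. Here $\varphi$ is smooth and arbitrarily small in $C^2$. It vanishes on the side of $x(t_0)$ from which $x$ arrives, and it is nowhere analytic on the other side.

Take $\varepsilon$ small, and in particular smaller than $\tau_1$ and all gaps of the tuples in $\mathcal K$. The periodic orbit and its local unstable manifold are unchanged, and $x$ remains a solution up to $t_0+\varepsilon$. The new linearized solutions $\tilde V$ equal $V$ up to $t_0$. After that, variation of constants gives

$$\tilde V(t)-V(t)=e^{\alpha(t)-\Phi(t)}\int_{t_0}^te^{-\alpha(s)}\psi(s)W(s)\,ds. \tag{10}$$

Here $\dot\alpha=\partial h/\partial u_0$ along $x$, $\dot\Phi=\varphi(x)\chi'(x)$, $\psi=e^\Phi\varphi(x)$, and

$$W(s)=V(s-\tau_1)-\frac{\dot x(s-\tau_1)}{\dot x(s)}\,V(s).$$

The function $\psi$ is nowhere analytic on $(t_0,t_0+\varepsilon)$. Otherwise $(e^\Phi)'=\psi\chi'(x)$ would make $\Phi$, and then $\varphi$, analytic somewhere.

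Fix a tuple, and let $t$ denote the argument of its $(r+1)$-st column. The $r$ older columns are unperturbed, and they have an $r\times r$ minor that is not identically zero. Border it with one more row and with the new column. The resulting minor is $\kappa(t)\cdot\tilde V(t)$, where $\kappa$ is analytic and not identically zero.

Suppose this minor vanishes for all $t<t_0+\varepsilon$. Then $\kappa\cdot V=0$ before $t_0$, and by analyticity also after $t_0$. Now (10) gives

$$\int_{t_0}^tE(t,s)\psi(s)\,ds=0,\qquad E(t,s)=e^{-\alpha(s)}\kappa(t)\cdot W(s).$$

If $E\not\equiv0$, write $E=(t-s)^jE_1$ with $E_1(t,t)\not\equiv0$, and differentiate $j+1$ times. Near a point where $E_1(t,t)\ne0$, the result is a Volterra equation of the second kind for $\psi$ with analytic data. Its solution is analytic, a contradiction.

Hence $E\equiv0$. By (9), for each $t$ the function $\kappa(t)\cdot V(\cdot)$ is a multiple of $\dot x$, and it is nonzero when $\kappa(t)\ne0$. Then $\kappa(t)\cdot V(t)=0$ forces $\dot x\equiv0$, which is false. So the minor is somewhere nonzero for every tuple, and the perturbed function lies in $O_{r+1}$.

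Thus $O_{\nu+1}$ is open and dense in $\mathcal U$. Discard $\mathcal U\setminus O_{\nu+1}$ for the countably many continuations and for a sequence of sets $\mathcal K$ that exhausts all tuples. Also discard the meager set of $h$ for which some partial derivative vanishes on an open set. For the remaining $h$, the values $y_{\Sigma\cup T}$ on the unstable manifold fill an open set whenever $|\Sigma\cup T|\le\nu+1$. At some point of this set, the derivative of $h$ with respect to a variable in $T\setminus\Sigma$ is nonzero. There $y_{\Sigma\cup T}\mapsto(y_\Sigma,h)$ is a submersion, and the assertion follows. ∎

To conclude, a chaotic signal of Mackey–Glass type determines how many delays act on it, where they are, and through which functions they act. Among rational models this holds with any number of trial lags. Among analytic models it holds as long as there are fewer trial lags than attractor dimensions, so a high dimension helps the identification. With enough unstable directions, wrong lags cannot produce a surface at all, either for equations (2) or for generic equations (1).

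The theorems concern exact data. For trial sets of size $m+1$ in a compact range containing $T$, the Gram determinant is continuous and vanishes only at $T$. Its minimizers therefore tend to $T$ as the $C^1$ error of the record tends to zero, but we give no rate. Non-integer exponents, sinusoidal feedback and nonlinear damping, such as that of the numerical example in [2], lie outside the class (2). Theorem 3(b) covers generic equations near them but does not decide an individual one. Extending Theorems 1 and 2 to these equations, and to systems with hidden variables, remains open.
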